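\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Envelopes and the Grauert-Riemenschneider criterion]{A proof by envelopes of the Grauert-Riemenschneider type criterion on a compact Hermitian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\omega)$ be a compact Hermitian manifold with $\ddb\omega^k=0$ for all $k$. Z.~Wang proved that a pseudo-effective class of positive volume on $X$ contains a K\"ahler current, and deduced that $X$ is K\"ahler. We obtain the K\"ahler current as a limit of Perron envelopes, using only the local theory of bounded plurisubharmonic functions. The construction needs no regularization theorem for currents, no resolution of singularities, no duality and no Calabi-Yau type theorem.
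\end{abstract}

\maketitle

\section{Introduction}
In this paper, we give a simpler proof of a criterion for a compact Hermitian manifold to be K\"ahler.

Let $X$ be a connected compact complex manifold of dimension $n$. The Grauert-Riemenschneider conjecture, proved by Siu and by Demailly, deduces the bigness of a line bundle on $X$ from the semi-positivity of its curvature together with strict positivity on a dense open set. To treat transcendental classes, Boucksom \cite{Bou02} attached to a pseudo-effective class $\alpha\in H^{1,1}_{\ddb}(X,\mathbb{R})$ the volume
\begin{align*}
\vol(\alpha)=\sup_{T\in\alpha,\ T\geq0}\int_XT_{ac}^n,
\end{align*}
where $T_{ac}$ denotes the absolutely continuous part of the current $T$. For K\"ahler $X$ he showed that a class of positive volume is big, extending the nef case due to Demailly and P\u{a}un \cite{DP04}. He conjectured that every $X$ with such a class is in the Fujiki class, that is, bimeromorphic to a compact K\"ahler manifold.

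As in \cite{Wan16}, the \textbf{assumption (*)} on a Hermitian metric $\omega$ means that $\ddb\omega^k=0$ for $1\leq k\leq n-1$. We prove the following result of Wang \cite[Theorem 1.2]{Wan16}.

\begin{thm}\label{main}
Suppose that $X$ has a Hermitian metric satisfying the assumption (*), and let $\alpha\in H^{1,1}_{\ddb}(X,\mathbb{R})$ be pseudo-effective with $\vol(\alpha)>0$. Then $\alpha$ is big and $X$ is K\"ahler.
\end{thm}

The nef case is due to Chiose \cite{Chi16}, who combined Lamari's duality criterion \cite{Lam99} with the Hermitian Calabi-Yau theorem of Tosatti and Weinkove \cite{TW10}. Wang approximates a current in $\alpha$ by currents with analytic singularities \cite{Dem92}, resolves these, and runs Chiose's argument with uniform bounds on a sequence of modifications of $X$. In \cite{Wan17} he shortened the last estimate by an inequality of Popovici \cite{Pop16}; that proof still uses all four of these tools. Boucksom, Guedj and Lu \cite{BGL24} obtained bigness under a weaker hypothesis than (*), after developing a theory of non-pluripolar products on Hermitian manifolds.

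We work on $X$ itself and replace the four tools by one envelope. For a smooth form $\theta\in\alpha$ and $\e>0$, let $w_\e$ be the largest almost plurisubharmonic function with
\begin{align*}
\theta+dd^cw_\e\geq\e w_\e\,\omega.
\end{align*}
If $\limsup_{\e\to0}\e\sup_Xw_\e>0$, this inequality gives a K\"ahler current in the limit. Otherwise, comparison with the Dirichlet problem in a ball shows that $w_\e$ has little Monge-Amp\`ere mass where $\e w_\e$ is close to $0$. That mass bounds $\vol(\alpha)$, which must therefore vanish.

Once a K\"ahler current is found, we conclude that $X$ is K\"ahler by quoting Theorem \ref{fujiki}, exactly as \cite{Chi16, Wan16, Wan17} do. The proof of that theorem does rely on regularization, resolution and the results of \cite{DP04}. What we simplify is the passage from positive volume to a K\"ahler current, which is the part proved in \cite{Wan16, Wan17}.

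The ingredients have known sources. The envelope is of Perron-Bremermann type, and we prove its continuity by adapting the translation argument of Walsh \cite{Wal68}. Formally, the smallest eigenvalue of $\theta+dd^cw_\e$ equals $\e w_\e$. Smallest eigenvalue equations belong to the viscosity theory of Harvey and Lawson \cite{HL11}, and Gentili and Otiman \cite{GO26} recently used one on compact Hermitian manifolds in their work on locally conformally K\"ahler manifolds; we do not need this theory. The term $\e w_\e$ is the vanishing discount device familiar from Hamilton-Jacobi equations. Rescaling a potential slightly in order to localize a comparison of masses is also a standard device, cf.\ \cite{BEGZ10}.

Section \ref{prelim} collects the standard facts that we need. Section \ref{envelope} constructs the envelope and estimates its mass. Section \ref{criterion} contains the proof of Theorem \ref{main}.

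\section{Technical preliminaries}\label{prelim}
Throughout, $\omega$ satisfies the assumption (*), $dd^c=\frac{i}{\pi}\ddb$, and all $(1,1)$-forms are real. In a coordinate chart we write $\beta=dd^c|z|^2$.

\subsection{Almost plurisubharmonic functions}\label{apsh}
A function is \emph{almost psh} if it is locally the sum of a smooth function and a plurisubharmonic (psh) function $\not\equiv-\infty$. An inequality between two such functions that holds a.e.\ holds everywhere. We use the standard fact (see \cite{GZ17}) that
\begin{align}\label{compact}
\{v\text{ almost psh on }X:\ dd^cv\geq-2\omega,\ \sup\nolimits_Xv=0\}
\end{align}
is compact in $L^1(X)$.

If $\theta$ is a smooth closed form in a class $\alpha\in H^{1,1}_{\ddb}(X,\mathbb{R})$, every positive current in $\alpha$ can be written as $T=\theta+dd^c\varphi$ with $\varphi\leq0$ almost psh. The form $T_{ac}$ has $L^1$ coefficients and $T\geq T_{ac}\geq0$. The class is \emph{pseudo-effective} if such a $T$ exists. It is \emph{big} if $T$ can be chosen to be a \emph{K\"ahler current}, i.e.\ $T\geq c\omega$ for some $c>0$.

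The next lemma is a version of Kato's inequality.

\begin{lem}\label{max}
Let $u,v$ be almost psh on an open set, $\eta$ a smooth $(1,1)$-form, and $a,b$ two $(1,1)$-forms with $L^1_{loc}$ coefficients. If $\eta+dd^cu\geq a$ and $\eta+dd^cv\geq b$, then
\begin{align*}
\eta+dd^c\max(u,v)\geq\one_{\{u>v\}}\,a+\one_{\{u\leq v\}}\,b.
\end{align*}
\end{lem}
\begin{proof}
Let $\chi_j$ be smooth and convex on $\mathbb{R}$, with $\chi_j=0$ on $(-\infty,0]$ and $\chi_j'=1$ on $[1/j,\infty)$. For smooth data, the chain rule gives
\begin{align*}
\eta+dd^c\big(v+\chi_j(u-v)\big)\geq\chi_j'(u-v)\,a+\big(1-\chi_j'(u-v)\big)\,b.
\end{align*}
This extends to general data, because the local convolutions of $u,v,\eta,a,b$ satisfy the hypotheses and converge a.e.\ and in $L^1_{loc}$, while $0\leq\chi_j'\leq1$. Now let $j\to\infty$ and use dominated convergence.
\end{proof}

\subsection{Monge-Amp\`ere measures of bounded functions}
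We refer to Bedford and Taylor \cite{BT76, BT82}. For a locally bounded psh function $v$, the closed positive currents $(dd^cv)^j=dd^c\big(v(dd^cv)^{j-1}\big)$ are defined by induction, and they are weakly continuous along decreasing sequences with locally bounded limit. Expanding multilinearly, one defines a signed measure $(\eta+dd^cv)^n$ whenever $\eta$ is a smooth $(1,1)$-form and $v$ is locally bounded and almost psh.

\begin{lem}\label{MA}
Let $R=\eta+dd^cv$ and $R'=\eta'+dd^cv'$ be currents of this form on an open subset of $X$.
\begin{itemize}
\item[(i)] If $R\geq R'\geq0$, then $R^n\geq (R')^n\geq0$.
\item[(ii)] If $R\geq a\geq0$ for a form $a$ with $L^1_{loc}$ coefficients, then $R^n\geq a^n$.
\item[(iii)] If $R$ is defined on $X$ and $\eta$ is a closed form plus a constant multiple of $\omega$, then $\int_XR^n=\int_X\eta^n$.
\end{itemize}
\end{lem}
\begin{proof}
In a chart we may change $\eta$ so that $v$ is psh. The convolutions of $v$ with standard radial kernels then decrease to $v$, so the convolutions $R_r$ of $R$ satisfy $R_r^n\to R^n$ weakly as $r\to0$. Convolution preserves inequalities, which gives (i). In (ii) we have $R_r^n\geq a_r^n\geq0$ and $a_r\to a$ a.e., so Fatou's lemma applies. In (iii), the assumption (*) gives $dd^c\eta^{n-j}=0$, hence $\int_X(dd^cv)^j\wedge\eta^{n-j}=0$ for $1\leq j\leq n$.
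\end{proof}

\begin{thm}[\cite{BT76, BT82}]\label{BT}
Let $B\subset\mathbb{C}^n$ be a ball, and let $u$ be continuous on $\overline{B}$ and psh on $B$.
\begin{itemize}
\item[(i)] There is a function $h\geq u$, continuous on $\overline{B}$ and psh on $B$, with $h=u$ on $\partial B$ and $(dd^ch)^n=0$.
\item[(ii)] If $g\geq u$ is continuous on $\overline{B}$ and psh on $B$, and $g=u$ on $\partial B$, then $\int_B(dd^cg)^n\leq\int_B(dd^cu)^n$.
\end{itemize}
\end{thm}

\subsection{K\"ahler currents and K\"ahler metrics}
\begin{thm}\label{fujiki}
A compact complex manifold with a K\"ahler current is in the Fujiki class \cite[Theorem 0.7]{DP04}. A manifold in the Fujiki class with a $\ddb$-closed Hermitian metric is K\"ahler \cite[Theorem 2.2]{Chi14}.
\end{thm}

\section{The envelope and its Monge-Amp\`ere mass}\label{envelope}
Fix a smooth closed $(1,1)$-form $\theta$ on $X$. After multiplying $\omega$ by a constant, we assume that $-\omega\leq\theta\leq\omega$. Let $\e>0$.

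\begin{defin}
An almost psh function $v$ on an open subset of $X$ is a \emph{subsolution} if $\theta+dd^cv\geq\e v\,\omega$ as currents.
\end{defin}

The constant $-1/\e$ is a subsolution. By Lemma \ref{max}, so is the maximum of two subsolutions.

\begin{lem}\label{perron}
There is a bounded subsolution $w=w_\e$ on $X$, with $dd^cw\geq-2\omega$, that has the following property. If $v$ is a subsolution on an open set $B\subset X$ and $v\leq w$ outside a compact subset of $B$, then $v\leq w$ on $B$. In particular, $w$ dominates every subsolution on $X$.
\end{lem}
\begin{proof}
Let $\mathcal{S}$ be the set of subsolutions $v\geq-1/\e$ on $X$. Each $v\in\mathcal{S}$ satisfies $dd^cv\geq-2\omega$ and, since $dd^c\omega^{n-1}=0$,
\begin{align*}
\e\int_Xv\,\omega^n\leq\int_X\theta\wedge\omega^{n-1}.
\end{align*}
As the set (\ref{compact}) is compact, it follows that $\sup_Xv$ is bounded on $\mathcal{S}$ and that $\mathcal{S}$ is relatively compact in $L^1(X)$. The inequalities defining $\mathcal{S}$ pass to $L^1$ limits. Hence some $w\in\mathcal{S}$ maximizes $\int_Xw\,\omega^n$.

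Given $v$ and $B$ as in the statement, the function equal to $\max(v,w)$ on $B$ and to $w$ elsewhere belongs to $\mathcal{S}$ and is $\geq w$. So it equals $w$ a.e., and therefore everywhere.
\end{proof}

\begin{lem}\label{continuous}
The function $w$ is continuous.
\end{lem}
\begin{proof}
Let $o(x)$ be the infimum of $\sup_Vw-\inf_Vw$ over all neighborhoods $V$ of $x$. The function $o$ is bounded and upper semicontinuous, so it attains its maximum $m$ at some point $x_0$. Suppose that $m>0$. Take coordinates centered at $x_0$ and defined near the closure of the unit ball $B$, and fix $\kappa>0$ so small that $\e(m-\kappa)\omega>2\kappa\beta$ on $\overline{B}$. For a small translation $\tau(z)=z+\xi$, put
\begin{align*}
v=\tau^*w-m+\kappa(1-2|z|^2).
\end{align*}
Translating the inequality $\theta+dd^cw\geq\e w\,\omega$, we find on $B$ that
\begin{align*}
\theta+dd^cv-\e v\,\omega\geq\big(\e(m-\kappa)\omega-2\kappa\beta\big)+(\theta-\tau^*\theta)+\e(\tau^*w)(\tau^*\omega-\omega).
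\end{align*}
The last two terms are $O(|\xi|)$ because $w$ is bounded. So $v$ is a subsolution for small $\xi$.

Since $o\leq m$ on the compact set $\partial B$, we have $\tau^*w\leq w+m+\kappa/2$ near $\partial B$ for all small $\xi$. Thus $v\leq w$ near $\partial B$. By Lemma \ref{perron}, $v\leq w$ on $B$, that is,
\begin{align*}
w(z+\xi)-w(z)\leq m-\kappa+2\kappa|z|^2
\end{align*}
for all $z\in B$ and all small $\xi$. This gives $o(x_0)\leq m-\kappa$, a contradiction.
\end{proof}

\begin{prop}\label{mass}
Let $0<\delta\leq1/2$, and suppose that $\e\sup_Xw<\delta$. On the open set $U=\{\e w>-\delta\}$ we have $\theta+\delta\omega+dd^cw\geq0$, and
\begin{align*}
\int_U(\theta+\delta\omega+dd^cw)^n\leq C\delta,
\end{align*}
where $C$ is independent of $\e$ and $\delta$.
\end{prop}
\begin{proof}
The positivity holds because $w$ is a subsolution. Cover $X$ by $N$ charts, on each of which $\theta$ has a smooth potential and $\omega\leq\beta\leq A\omega$. Here $N$ and $A\geq1$ are independent of $\e$ and $\delta$. Let $V$ be one of these charts, with $\theta=dd^c\rho$ on $V$. The function
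\begin{align*}
u=\rho+\delta|z|^2+w
\end{align*}
is continuous and psh on $U\cap V$. Take any ball $B=\{p<0\}\Subset U\cap V$, where $p=|z-z_0|^2-r^2$, and let $h$ be given by Theorem \ref{BT}(i). We claim that
\begin{align}\label{sandwich}
h+2\delta p\leq u\leq h\quad\text{on }B.
\end{align}
Only the first inequality needs proof. The function $f=w+(h+2\delta p-u)$ is continuous on $\overline{B}$, equals $w$ on $\partial B$, and satisfies
\begin{align*}
\theta+dd^cf=dd^ch+\delta\beta\geq\delta\omega.
\end{align*}
Suppose that $s_0=\max_{\overline{B}}(f-w)>0$. For $s\in(0,s_0)$ close to $s_0$ we have $\e(f-s)\leq\e(\sup_Xw+s_0-s)\leq\delta$. So $f-s$ is a subsolution on $B$, and it lies below $w$ near $\partial B$. Lemma \ref{perron} gives $f-s\leq w$, which contradicts $s<s_0$. This proves (\ref{sandwich}).

Apply Theorem \ref{BT}(ii) to the pairs $h+2\delta p\leq u$ and $u+p\leq h+p$. This gives the first and the last of the inequalities
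\begin{align*}
\int_B(dd^cu)^n&\leq\int_B(dd^ch+2\delta\beta)^n\\
&\leq2\delta\int_B(dd^ch+\beta)^n\leq2\delta\int_B(dd^cu+\beta)^n.
\end{align*}
The middle one follows from the binomial formula, since $(dd^ch)^n=0$ and $2\delta\leq1$. The averages of a measure over balls of radius $r$ converge weakly to that measure as $r\to0$. Hence $(dd^cu)^n\leq2\delta(dd^cu+\beta)^n$ as measures on $U\cap V$. By Lemma \ref{MA}(i), on this set
\begin{align*}
(\theta+\delta\omega+dd^cw)^n\leq(dd^cu)^n\leq2\delta(dd^cu+\beta)^n\leq2\delta(3A\omega+dd^cw)^n.
\end{align*}
The measure $(3A\omega+dd^cw)^n$ is positive on $X$, and its total mass is $(3A)^n\int_X\omega^n$ by Lemma \ref{MA}(iii). We may therefore take $C=2N(3A)^n\int_X\omega^n$.
\end{proof}

\section{From positive volume to a K\"ahler current: Proof of Theorem \ref{main}}\label{criterion}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a smooth form $\theta\in\alpha$, normalize $\omega$ and define $w_\e$ as in Section \ref{envelope}, and put $M_\e=\sup_Xw_\e$. Suppose that $\alpha$ is not big. We will show that $\vol(\alpha)=0$.

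First, we have
\begin{align}\label{limit}
\limsup_{\e\to0}\e M_\e\leq0.
\end{align}
Indeed, suppose that $\e M_\e\geq c>0$ along a sequence $\e\to0$. The functions $u_\e=w_\e-M_\e$ lie in the compact set (\ref{compact}), so a subsequence converges in $L^1$ to some $u$. The inequality $\theta+dd^cu_\e\geq(c+\e u_\e)\omega$ becomes $\theta+dd^cu\geq c\omega$ in the limit, and $\alpha$ would be big.

Next, let $T=\theta+dd^c\varphi$ be any positive current in $\alpha$, with $\varphi\leq0$. Since $T\geq0\geq\e\varphi\,\omega$, the function $\varphi$ is a subsolution, so $\varphi\leq w_\e$. Fix $0<\delta\leq1/2$, take $\e$ so small that $\e M_\e<\delta$, and set
\begin{align*}
\eta=\theta+\delta\omega,\qquad\psi_\e=(1+\delta)\varphi+\frac{\delta^2}{2\e},\qquad v_\e=\max(\psi_\e,w_\e).
\end{align*}
The function $v_\e$ is bounded and almost psh. From $\varphi\leq w_\e$ we get
\begin{align*}
\psi_\e-w_\e\leq\frac{\delta}{\e}\Big(\e w_\e+\frac{\delta}{2}\Big).
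\end{align*}
Thus $E_\e=\{\psi_\e>w_\e\}$ is contained in $\{\e w_\e\geq-\delta/2\}$, which is a compact subset of the open set $U_\e=\{\e w_\e>-\delta\}$. The signed measures $(\eta+dd^cv_\e)^n$ and $(\eta+dd^cw_\e)^n$ agree outside this compact set, and they have the same total mass by Lemma \ref{MA}(iii). So they have the same mass on $U_\e$.

On $U_\e$ we have $\eta+dd^cw_\e\geq0$ and
\begin{align*}
\eta+dd^c\psi_\e=(1+\delta)T+\delta(\omega-\theta)\geq T_{ac}.
\end{align*}
Lemma \ref{max} gives $\eta+dd^cv_\e\geq\one_{E_\e}T_{ac}$ on $U_\e$. By Lemma \ref{MA}(ii) and Proposition \ref{mass},
\begin{align}\label{final}
\int_{E_\e}T_{ac}^n\leq\int_{U_\e}(\eta+dd^cv_\e)^n=\int_{U_\e}(\eta+dd^cw_\e)^n\leq C\delta.
\end{align}

Finally, note that
\begin{align*}
\e(\psi_\e-w_\e)\geq(1+\delta)\e\varphi+\frac{\delta^2}{2}-\e M_\e.
\end{align*}
By (\ref{limit}), each point where $\varphi$ is finite belongs to $E_\e$ for all sufficiently small $\e$. So $\one_{E_\e}\to1$ a.e., and Fatou's lemma turns (\ref{final}) into $\int_XT_{ac}^n\leq C\delta$. Since $\delta$ and $T$ are arbitrary, $\vol(\alpha)=0$, contrary to the hypothesis.

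Hence $\alpha$ contains a K\"ahler current. As $\ddb\omega=0$, Theorem \ref{fujiki} shows that $X$ is K\"ahler.
\end{proof}

\begin{rem}
The same envelope shows directly that a nef class $\alpha$ with $\int_X\alpha^n>0$ is big, which is the result of \cite{DP04} for K\"ahler $X$ and of \cite{Chi16} under the assumption (*). Given $0<\delta\leq1/2$, nefness provides a smooth $f\leq0$ with $\theta+dd^cf\geq-\frac{\delta}{2}\omega$. Then $f-\delta/(2\e)$ is a subsolution, so $U_\e=X$ for small $\e$. If $\alpha$ were not big, (\ref{limit}), Proposition \ref{mass} and Lemma \ref{MA}(iii) would give $\int_X(\theta+\delta\omega)^n\leq C\delta$ for every such $\delta$, and hence $\int_X\alpha^n\leq0$.
\end{rem}

\end{document}
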